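\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\mG}{\mathbb{G}}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\temp}{\mathrm{temp}}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

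\begin{document}

\title{Non-Archimedean specialness via translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a complete non-Archimedean field $K$ which is algebraically closed and has characteristic zero. Morrow and Rosso proved that no $K$-analytically special space dominates a pseudo-$K$-analytically Brody hyperbolic space of positive dimension. We give a short proof of this theorem. The identity principle shows that the relevant map from an algebraic group is invariant under the affine part of the group, and local sections then descend it to an abelian variety. No meromorphic functions, analytic flat descent, or induction on the dimension are needed.

The same argument and an estimate for logarithmic derivatives give a direct proof of their description of the $K$-analytically special subvarieties of a semi-abelian variety. We also recover their theorem on surfaces of negative Kodaira dimension.
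\end{abstract}
\maketitle

\section{\bf Introduction}

A smooth projective curve over a number field has potentially dense rational points exactly when its genus is at most one, and exactly these curves receive a non-constant holomorphic map from $\mathbb{C}$. In higher dimension, Lang \cite{Lang} expects varieties of general type to behave like curves of large genus, while Campana \cite{Campana} expects his special varieties to behave like curves of small genus. Both expectations have non-Archimedean versions. The hyperbolic side is studied in \cite{Cherry, JV, Morrow}, and the special side was introduced by Morrow and Rosso \cite{MR}.

\subsection*{Main contributions}
The purpose of this note is to simplify the proofs of the main theorems of \cite{MR}. We start from the definitions of that paper. Call an open subset of a smooth $K$-analytic space \emph{big} if its complement is an analytic subset of codimension at least two.

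\begin{definition}\label{def:special}
A $K$-analytic space $\sY$ is \emph{$K$-analytically special} if it receives a morphism $\sU\to\sY$ with Zariski dense image, where $\sU$ is a big open subset of $G^{\an}$ for some connected algebraic group $G/K$.
\end{definition}

\begin{definition}\label{def:hyp}
A $K$-analytic space $\sX$ is \emph{$K$-analytically Brody hyperbolic modulo} a closed subset $\sD$ if $\sD$ contains the image of each non-constant morphism to $\sX$ whose source is $\mG_m^{\an}$ or a big open subset of $A^{\an}$, with $A/K$ an abelian variety. It is \emph{pseudo-$K$-analytically Brody hyperbolic} if this holds for some Zariski closed $\sD\subsetneq\sX$.
\end{definition}

The first main theorem of \cite{MR}, which is our principal subject, says that these two properties are opposed. It is stated there for irreducible, reduced, separated $\sX$ and $\sY$. Of these hypotheses we need only that $\sX$ is separated.

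\begin{thmx}\label{thm:A}
Let $\sX$ be a separated, pseudo-$K$-analytically Brody hyperbolic $K$-analytic space of positive dimension. Then no morphism from a $K$-analytically special space $\sY$ to $\sX$ is dominant.
\end{thmx}

Morrow and Rosso derive their second main theorem from the first. For this they use the Ueno fibration, a theorem of Vojta on logarithmic general type, the main result of \cite{Morrow}, and an extension theorem for maps to semi-abelian varieties. Our proof uses none of these.

\begin{thmx}\label{thm:B}
For a closed subvariety $X$ of a semi-abelian variety $S/K$, the space $X^{\an}$ is $K$-analytically special precisely when $X$ is a translate of a semi-abelian subvariety of $S$.
\end{thmx}

Their last main theorem follows quickly. For the condition on fundamental groups we rely, as they do, on work of Lepage \cite{Lepage}, and we claim no novelty there.

\begin{thmx}\label{thm:C}
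For a smooth projective surface $X/K$ with $\kappa(X)=-\infty$, these conditions are equivalent:
\begin{enumerate}
\item $h^0(X,\Omega^1_X)\leq 1$;
\item $X^{\an}$ is $K$-analytically special;
\item the tempered fundamental group $\pi_1^{\temp}(X)$ has an abelian subgroup of finite index.
\end{enumerate}
\end{thmx}

\subsection*{Preparatory results}
To prove Theorem \ref{thm:A}, one shows that a map from a big open subset $\sU\subset G^{\an}$ which contracts enough copies of $\mG_m$ factors through the abelian quotient of $G$. This plan is not new. When $\sU=G^{\an}$ and $\sD=\emptyset$, it appears in Javanpeykar--Vezzani \cite[Lemma 2.14]{JV}, who follow Javanpeykar--Kamenova \cite{JK}. Javanpeykar--Xie \cite[Section 3]{JX} treat algebraic maps from big open subsets, and \cite[Section 4]{MR} adapts their argument to adic spaces.

That adaptation has three stages. It constructs finite flat multisections of flat maps of affinoids. It then uses traces along these to prove a factorization theorem for flat morphisms. Finally, it argues by induction on $\dim G$ with the fields of meromorphic functions of the quotients $G/H$, where $H$ runs through a generating family of subgroups.

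We keep the idea of checking invariance on generators, but apply it to the map itself. The three stages are then replaced by Proposition \ref{prop:descent}, which rests on the following observations.
\begin{itemize}
\item By Baire's theorem, a dense set of translates of any given curve $\mG_m\to G$ lie entirely in $\sU$. Thus we never restrict to a subgroup of higher dimension.
\item By the identity principle, the translations that preserve the map are closed under composition. Thus no intermediate quotient $G/H$ and no function on the target is needed.
\item The map from $G$ to its abelian quotient has algebraic local sections \cite{Brion}. Thus descending a morphism only requires composing it with sections.
\end{itemize}

For Theorem \ref{thm:B}, we show that for any $\varphi\colon\sU\to S^{\an}$ the difference $\varphi(gh)-\varphi(g)$ is independent of $g$ (Proposition \ref{prop:rigidity}). The case $G=\mG_m$ is due to Cherry \cite{Cherry} for abelian $S$ and to An--Cherry--Wang \cite[Theorem 2.6]{ACW} in general, and their proofs rest on uniformization. We do not assume this case. We use instead the logarithmic derivative method of Cherry--Ru \cite{CR}, and we prove the one estimate required.

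\subsection*{Organization}
Section \ref{sec:prelim} lists the foundational facts that we quote and proves two short lemmas. Theorem \ref{thm:A} is proved in Section \ref{sec:Brody}. Sections \ref{sec:semiabelian} and \ref{sec:surfaces} contain the proofs of Theorems \ref{thm:B} and \ref{thm:C}.

\subsection*{Conventions}
\subsubsection*{Fields and algebraic geometry}
The field $K$ is algebraically closed, of characteristic zero, and complete for a non-trivial non-Archimedean absolute value. Its residue field is $k$. Varieties are integral and separated. The letter $G$ always denotes a connected algebraic group over $K$, with identity $e$ and dimension $n$. Such a group is smooth, and $G^{\an}$ is smooth, separated, and connected.

\subsubsection*{Analytic spaces}
A $K$-analytic space is an adic space locally of finite type over $\operatorname{Spa}(K,K^\circ)$. An \emph{analytic}, or \emph{Zariski closed}, subset is a closed subset which is locally the zero locus of analytic functions. A morphism is \emph{dominant} if its image is Zariski dense. The set $\sX(K)$ carries its usual topology, which comes from the absolute value and is also the subspace topology from $\sX$. We use the same symbol for an algebraic morphism and its analytification.

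\section{\bf Preliminaries on algebraic groups and analytic spaces}\label{sec:prelim}

In this section, we collect everything that the proof of Theorem \ref{thm:A} takes from the literature, and we draw two consequences.

\subsection{Algebraic groups}
The first assertion below is Chevalley's theorem \cite{ConradChev}, and the second is \cite[Proposition 2.2(i)]{Brion}.

\begin{theorem}\label{thm:Chevalley}
There is an exact sequence $1\to L\to G\xrightarrow{\pi}A\to 1$ with $L$ connected and affine and $A$ an abelian variety. The $L$-torsor $\pi$ is locally trivial for the Zariski topology of $A$.
\end{theorem}

By a \emph{curve in $G$} we mean a morphism of varieties $\gamma\colon\mG_m\to G$ with $\gamma(1)=e$.

\begin{lemma}\label{lem:generate}
Every element of $L(K)$ is a finite product of elements $\gamma(t)$, where $\gamma$ is a curve in $G$ and $t\in K^\times$.
\end{lemma}

\begin{proof}
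Take the Jordan decomposition $su$ of the element. Since $L$ is connected, $s$ lies in a torus of $L$ \cite[Theorem 11.10]{Borel}, so $s$ is a product of values of cocharacters. The unipotent element $u$ is the value at $t=2$ of the curve $t\mapsto\exp((t-1)\log u)$.
\end{proof}

\subsection{Analytic spaces}
We use the following standard facts. The first three can be found in, or read off from, \cite{BGR}.

\begin{enumerate}
\item[(F1)] A non-empty $K$-analytic space has a $K$-point, and an analytic subset is determined by its $K$-points. Hence two morphisms from a reduced space to a separated space are equal if they agree on $K$-points. Any intersection of analytic subsets is analytic, because affinoid algebras are Noetherian.
\item[(F2)] The open subspaces isomorphic to a closed unit polydisc, which we call \emph{polydiscs}, form a neighbourhood basis at each $K$-point of a smooth space. In particular, $G(K)$ is locally a complete metric space, so Baire's theorem applies to it.
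\item[(F3)] If $R$ is an affinoid algebra of dimension $d$, then its reduction $\widetilde R=R^\circ/R^{\circ\circ}$ is integral over a polynomial ring in $d$ variables over $k$ \cite[6.1.2/2 and 6.3.5/1]{BGR}.
\item[(F4)] In a connected normal space, a non-empty open subset is Zariski dense \cite[Lemma 2.1.4]{Conrad}.
\item[(F5)] An analytic function on a big open subset of a smooth space extends uniquely to the whole space \cite[Theorem 1.6]{Lut}.
\end{enumerate}

\begin{lemma}[Identity principle]\label{lem:identity}
Let $\sU\subset G^{\an}$ be big, and let $E\subset\sU(K)$ be a subset whose closure has non-empty interior. Then $E$ is Zariski dense in $\sU$, and two morphisms from $\sU$ to a separated space that agree on $E$ are equal.
\end{lemma}

\begin{proof}
Idempotent functions on $\sU$ extend to $G^{\an}$ by (F5), so $\sU$ is connected. An analytic subset containing $E$ contains all $K$-points of some polydisc. It therefore contains that polydisc, and equals $\sU$ by (F4). For the second assertion, apply this to the preimage of the diagonal and use (F1).
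\end{proof}

\begin{lemma}\label{lem:thin}
If $\sW$ is an affinoid space of dimension less than $n$ and $f\colon\sW\to G^{\an}$ is a morphism, then $f(\sW(K))$ is nowhere dense in $G(K)$.
\end{lemma}

\begin{proof}
Given a polydisc $\sB\subset G^{\an}$, we must find a non-empty open subset of $\sB(K)$ which misses the image. We may assume that $f^{-1}(\sB)$ is non-empty. It is affinoid because $G^{\an}$ is separated, and its algebra $R$ has dimension less than $n$. Let $f_1,\dots,f_n\in R^\circ$ be the coordinates of $f$ in $\sB$. By (F3), their classes in $\widetilde R$ satisfy a non-zero polynomial $P$ over $k$. As $k$ is infinite, there is $a\in k^n$ with $P(a)\neq0$. The points of $\sB(K)=(K^\circ)^n$ which reduce to $a$ form the required open set.
\end{proof}

\section{\bf On testing hyperbolicity with algebraic groups}\label{sec:Brody}

In this section, we prove the following criterion, which is \cite[Theorem 4.4 and Proposition 4.9]{MR}, and deduce Theorem \ref{thm:A}. In the criterion, $\sD$ may be any closed subset of the adic space $\sX$.

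\begin{theorem}\label{thm:test}
A separated $K$-analytic space $\sX$ is $K$-analytically Brody hyperbolic modulo $\sD$ if and only if, for all $G$ and all big $\sU\subset G^{\an}$, each morphism $\varphi\colon\sU\to\sX$ with $\varphi(\sU)\not\subset\sD$ is constant.
\end{theorem}

Fix a big open subset $\sU\subset G^{\an}$ with complement $\sZ$, and let $L$, $A$, and $\pi$ be as in Theorem \ref{thm:Chevalley}. For a curve $\gamma$ in $G$ and $g\in G(K)$, write $g\gamma$ for the morphism $t\mapsto g\gamma(t)$, and put
\[
E_\gamma=\{g\in G(K): g\gamma(\mG_m^{\an})\subset\sU\}.
\]

\begin{lemma}\label{lem:move}
The set $E_\gamma$ is dense in $G(K)$.
\end{lemma}

\begin{proof}
If $(g\gamma)^{-1}(\sZ)$ is non-empty, it has a $K$-point. So the complement of $E_\gamma$ is the image on $K$-points of
\[
\sZ\times\mG_m^{\an}\longrightarrow G^{\an},\qquad(z,t)\longmapsto z\gamma(t)^{-1}.
\]
The source has dimension at most $n-1$. It is a countable union of affinoids, since $G^{\an}$ and $\mG_m^{\an}$ are. We conclude by Lemma \ref{lem:thin} and Baire's theorem.
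\end{proof}

\begin{prop}\label{prop:descent}
Let $\varphi\colon\sU\to\sX$ be a morphism to a separated space, and let $\Omega\subset\sU(K)$ be a non-empty open set. Suppose that $\varphi\circ g\gamma$ is constant for every curve $\gamma$ in $G$ and every $g\in\Omega\cap E_\gamma$. Then $\varphi=\psi\circ\pi$ for a morphism $\psi\colon\sV\to\sX$, where $\sV\subset A^{\an}$ is a big open subset containing $\pi(\sU)$.
\end{prop}

\begin{proof}
\emph{Invariance.} Call $h\in G(K)$ a \emph{period} if $\varphi(gh)=\varphi(g)$ on the big open subset
\[
\sU_h=\sU\cap\sU h^{-1}.
\]
For $h=\gamma(t)$, this equation holds at every $g\in\Omega\cap E_\gamma$. These points lie in $\sU_h$ and are dense in $\Omega$ by Lemma \ref{lem:move}, so $h$ is a period by Lemma \ref{lem:identity}. If $h$ and $h'$ are periods, then $\varphi(ghh')=\varphi(gh)=\varphi(g)$ on the non-empty open set $\sU_h\cap\sU_{hh'}$, so $hh'$ is a period by Lemma \ref{lem:identity} again. By Lemma \ref{lem:generate}, all elements of $L(K)$ are periods. In other words,
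\begin{equation}\label{eq:fibres}
\varphi(g)=\varphi(g')\quad\text{whenever }g,g'\in\sU(K)\text{ and }\pi(g)=\pi(g').
\end{equation}

\emph{Descent.} By Theorem \ref{thm:Chevalley}, $A$ is covered by Zariski open subvarieties $A'$ over which $\pi$ is trivial. For each such $A'$, consider the analytic subset
\[
\bigcap_s s^{-1}(\sZ)\subset(A')^{\an},
\]
where $s$ runs over all algebraic sections $A'\to G$ of $\pi$. Every $K$-point of $\pi^{-1}(A')$ lies on such a section, so the $K$-points of this subset are the $a\in A'(K)$ whose fibre is contained in $\sZ$. This condition does not involve $A'$. By (F1), these subsets glue to an analytic subset $\sZ'\subset A^{\an}$ with $\pi^{-1}(\sZ')\subset\sZ$. Local triviality gives $\dim\sZ'+\dim L\leq n-2$ if $\sZ'\neq\emptyset$. Hence $\sV=A^{\an}\setminus\sZ'$ is big, and it contains $\pi(\sU)$.

By construction, the open sets $s^{-1}(\sU)$ cover $\sV$. By \eqref{eq:fibres} and (F1), the morphisms $\varphi\circ s\colon s^{-1}(\sU)\to\sX$ agree on overlaps, so they glue to a morphism $\psi\colon\sV\to\sX$. Choosing $s$ through a given $g\in\sU(K)$ shows that $\psi(\pi(g))=\varphi(g)$. Thus $\varphi=\psi\circ\pi$ by (F1).
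\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
The condition is sufficient because $\mG_m$ and abelian varieties are connected algebraic groups. Conversely, suppose that $\sX$ is $K$-analytically Brody hyperbolic modulo $\sD$ and that $\varphi(\sU)\not\subset\sD$. Let $\Omega$ be the set of $K$-points of the non-empty open subspace $\varphi^{-1}(\sX\setminus\sD)$. For $g\in\Omega\cap E_\gamma$, the morphism $\varphi\circ g\gamma\colon\mG_m^{\an}\to\sX$ sends $1$ outside $\sD$, so it is constant. Proposition \ref{prop:descent} gives $\varphi=\psi\circ\pi$, with $\psi$ defined on a big open subset of $A^{\an}$. The image of $\psi$ is not contained in $\sD$, so $\psi$ is constant, and so is $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Choose $\sU\to\sY$ as in Definition \ref{def:special} and $\sD\subsetneq\sX$ as in Definition \ref{def:hyp}. If $\sY\to\sX$ were dominant, the composite $\varphi\colon\sU\to\sX$ would be dominant as well. Its image would not lie in $\sD$, so by Theorem \ref{thm:test} it would be a single $K$-point. But a $K$-point is not Zariski dense in a space of positive dimension.
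\end{proof}

\begin{remark}
A density statement like Lemma \ref{lem:move} is also used in the proof of \cite[Lemma 4.8]{MR}, where it is taken for granted. Baire's theorem enters because, unlike in the algebraic setting, $E_\gamma$ can have empty interior. For example, take $K=\mathbb{C}_p$, $G=\mG_a^2$, $\gamma(t)=(0,t-1)$, and $\sZ=\{(a_j,p^{-j}):j\geq1\}$, where the sequence $(a_j)$ is dense in $K$.
\end{remark}

\section{\bf $K$-analytically special subvarieties of semi-abelian varieties}\label{sec:semiabelian}

In this section, we deduce Theorem \ref{thm:B} from a rigidity statement. We keep the notation $\sU$, $\sU_h$, and $E_\gamma$ of Section \ref{sec:Brody}, and we fix a semi-abelian variety $S/K$, written additively.

\begin{prop}\label{prop:rigidity}
For every morphism $\varphi\colon\sU\to S^{\an}$ and every $h\in G(K)$, the morphism
\[
\delta_h\colon\sU_h\to S^{\an},\qquad g\mapsto\varphi(gh)-\varphi(g),
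\]
is constant.
\end{prop}

The proof needs two lemmas. The bounded case of the first also follows from \cite[Proposition 2.8]{JV}, and the second is an instance of the method of \cite{CR}.

\begin{lemma}\label{lem:Liouville}
A function $u\in\sO(G^{\an})$ is constant if $u\circ g\gamma$ is constant for all $g\in G(K)$ and all curves $\gamma$ in $G$. In particular, $u$ is constant if it is bounded on $G(K)$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:descent} with $\sX=\mA^{1,\an}$, the function $u$ comes from a function on a big open subset of $A^{\an}$. That function extends to $A^{\an}$ by (F5), and $\sO(A^{\an})=K$ by GAGA. If $|u|\leq C$, then the Laurent series $u\circ g\gamma=\sum b_mt^m$ satisfies $|b_m|r^m\leq C$ for all $r\in|K^\times|$, so $b_m=0$ for $m\neq0$.
\end{proof}

\begin{lemma}\label{lem:logder}
For each invariant $1$-form $\omega$ on $S$, there is a real number $C$ with the following property. If $f\colon\mG_m^{\an}\to S^{\an}$ is any morphism and $f^*\omega=c(t)\,dt/t$, then $|c(t)|\leq C$ for all $t\in K^\times$.
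\end{lemma}

\begin{proof}
Write $S$ as an extension of an abelian variety $B$ by a torus $T$ with coordinates $z_1,\dots,z_r$. Let $B'\subset B$ be an affine open over which $S$ is the trivial torsor $T\times B'$. The form $\omega$ is $T$-invariant and takes constant values $c_m\in K$ on the invariant vector fields $z_m\,\partial/\partial z_m$. So on $T\times B'$ it is a finite sum
\begin{equation}\label{eq:local}
\omega=\sum_m c_m\frac{dz_m}{z_m}+\sum_j a_j\,dx_j,\qquad a_j,x_j\in\sO(B').
\end{equation}
Since $B$ is proper, $B^{\an}$ is covered by finitely many affinoid opens $\sW_i$, each lying in the analytification of such a $B'$. Fix an expression \eqref{eq:local} for each $i$. Let $C$ bound all the $|c_m|$ and the supremum norms of all the products $a_jx_j$ on the corresponding $\sW_i$.

By rescaling $t$, it suffices to bound $|c(1)|$. Let $\eta$ be the Gauss point of the circle $|t|=1$, and put $D=t\,d/dt$. Every function $y$ analytic near $\eta$ satisfies
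\begin{equation}\label{eq:logder}
|Dy(\eta)|\leq|y(\eta)|.
\end{equation}
Indeed, this holds for $y\in K\langle t,t^{-1}\rangle$ because integers have absolute value at most $1$. It passes to quotients of such series by the quotient rule. These quotients are dense in the algebra of any rational neighbourhood of $\eta$ in the circle, and $D$ is continuous on that algebra.

Choose $i$ with $f(\eta)\in T^{\an}\times\sW_i$. Pulling back \eqref{eq:local}, and omitting $f^*$ from the notation, we find that $c=\sum c_m\,Dz_m/z_m+\sum a_j\,Dx_j$ near $\eta$. By \eqref{eq:logder}, $|c(\eta)|\leq C$. Since $|c(\eta)|$ is the supremum norm of $c$ on the circle, $|c(1)|\leq C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigidity}]
Let $\omega$ be an invariant $1$-form on $S$. It is closed, as $S$ is commutative. Let $\theta_1,\dots,\theta_n$ be a basis of the $1$-forms on $G$ that are invariant under right translations, and write $\varphi^*\omega=\sum u_i\theta_i$. By (F5), the $u_i$ extend to $G^{\an}$, so $\varphi^*\omega$ extends to a closed form $\alpha$ on $G^{\an}$. We claim that the $u_i$ are constant.

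Let $\gamma$ be a curve in $G$. The pullback of $\alpha$ under $(g,t)\mapsto g\gamma(t)$ is a closed form
\begin{equation}\label{eq:pullback}
\sum_i u_i(g\gamma(t))\,\theta_i+c(g,t)\,\frac{dt}{t}
\end{equation}
on $(G\times\mG_m)^{\an}$, for some analytic function $c$. For $g\in E_\gamma$, its restriction to $\{g\}\times\mG_m^{\an}$ is $(\varphi\circ g\gamma)^*\omega$, so $|c(g,t)|\leq C$ by Lemma \ref{lem:logder}. As $E_\gamma$ is dense, this bound holds for all $g\in G(K)$. By Lemma \ref{lem:Liouville} for the group $G\times\mG_m$, the function $c$ is constant.

The coefficient of $dt\wedge\theta_i$ in the exterior derivative of \eqref{eq:pullback} is therefore $\frac{\partial}{\partial t}u_i(g\gamma(t))$, and it must vanish. In characteristic zero, this means that $u_i\circ g\gamma$ is constant. The claim now follows from Lemma \ref{lem:Liouville}.

Thus $\alpha$ is invariant under the right translation $\rho_h$ by $h$. Pullback of an invariant form is additive in the map to $S$, so $\delta_h^*\omega=\rho_h^*\alpha-\alpha=0$. The invariant forms generate $\Omega^1_S$, and hence $\delta_h$ has zero differential. Expanding $\delta_h$ in power series shows that it is constant on a small polydisc, and Lemma \ref{lem:identity} shows that it is constant on $\sU_h$.
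\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
A translate of a semi-abelian subvariety is isomorphic to a connected algebraic group, so its analytification is $K$-analytically special.

Conversely, let $\varphi\colon\sU\to X^{\an}$ be dominant, and let $H\subset S$ be the closed subgroup of translations preserving $X$. Fix $g_0\in\sU(K)$. Given $g\in\sU(K)$, put $h=g_0^{-1}g$ and $a=\varphi(g)-\varphi(g_0)$. By Proposition \ref{prop:rigidity}, $\delta_h$ is constant with value $\delta_h(g_0)=a$. Hence $\varphi$ maps $\sU_h$ into $(X-a)^{\an}$, and by Lemma \ref{lem:identity} it maps all of $\sU$ there. Dominance gives $X\subset X-a$. Both sides are varieties of the same dimension, so they are equal and $a\in H(K)$.

We have shown that $\varphi(\sU(K))\subset\varphi(g_0)+H\subset X$. By dominance again, $X=\varphi(g_0)+H$. In particular $H$ is a connected closed subgroup of $S$, so it is a semi-abelian subvariety.
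\end{proof}

\section{\bf $K$-analytically special surfaces of negative Kodaira dimension}\label{sec:surfaces}

In this section, we deduce Theorem \ref{thm:C}. For a smooth variety $X/K$, we write $\pi_1^{\temp}(X)$ for the tempered fundamental group of its Berkovich analytification. We quote the following properties from \cite[\S1.1, \S2.1, and \S3]{Lepage}.
\begin{itemize}
\item Its profinite completion is the algebraic fundamental group of $X$.
\item It is a birational invariant of smooth proper varieties, and it commutes with products of two smooth varieties.
\item It is abelian when $X$ is an abelian variety.
\end{itemize}
It is also trivial for $\mP^1$, which has no non-trivial finite \'etale or topological covering.

\begin{proof}[Proof of Theorem \ref{thm:C}]
By the classification of surfaces, $X$ is birational to $\mP^1\times C$, where $C$ is a smooth projective curve of genus $q=h^0(X,\Omega_X^1)$. Hence $\pi_1^{\temp}(X)\cong\pi_1^{\temp}(C)$.

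Suppose that $q\leq1$. Then $\pi_1^{\temp}(C)$ is abelian, so (3) holds. Moreover, there is a birational map $G\dashrightarrow X$ with $G=\mG_a^2$ or $G=\mG_a\times C$. As $X$ is proper, this map is defined outside a closed subset of codimension at least two. Its analytification is dominant by (F4), so (2) holds.

Suppose that $q\geq2$. A rational map from a smooth variety to an abelian variety is a morphism, so the projection $X\dashrightarrow C\subset\operatorname{Jac}(C)$ is a morphism onto $C$. If (2) held, then $C^{\an}$ would be $K$-analytically special, contrary to Theorem \ref{thm:B}. If (3) held, then by taking closures we would find an open abelian subgroup in the algebraic fundamental group of $C$. Every open subgroup is the fundamental group of a smooth projective curve of genus at least two, and so is not abelian. Thus (2) and (3) both fail.
\end{proof}

\end{document}
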